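\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\Dp}{\mathcal D'_{(s)}}

\title[Very weak solutions: a short proof]{A short proof of very weak solvability for second order hyperbolic equations with distributional coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L10, 35D30; Secondary 46F05}
\keywords{Weakly hyperbolic equations, very weak solutions, mollifiers, Gevrey classes}

\begin{document}

\begin{abstract}
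Garetto and Ruzhansky showed that weakly hyperbolic second order equations whose time dependent coefficients are distributions have very weak solutions of every Gevrey order $s>1$, and that these converge to the classical solution when the coefficients are regular. We give short proofs of both statements. For existence we mollify with the kernel $1/(\pi\cosh t)$. The mollification of a non-negative distribution then controls its own derivative, and one application of Gronwall's lemma to a scalar energy is enough. For consistency we combine the same energy with Rolle's theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the Cauchy problem
\begin{equation}\label{CP}
\begin{gathered}
D_t^2u-\sum_{j=1}^n b_j(t)D_tD_{x_j}u-\sum_{j=1}^n a_j(t)D_{x_j}^2u=0,\qquad t\in[0,T],\ x\in\R^n,\\
u(0,\cdot)=g_0,\qquad D_tu(0,\cdot)=g_1,
\end{gathered}
\end{equation}
where $D=-\ii\partial$, the coefficients are real, and $a_j\ge0$. The characteristic roots may coincide, and the coefficients may be distributions. For example, $a_1$ may be a step function vanishing on an interval, $a_2$ a Dirac mass, and $b_1$ a derivative of a Dirac mass.

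For coefficients of class $C^k$ the problem is well-posed in the Gevrey classes of order $s<1+k/2$. This goes back to Colombini, Jannelli and Spagnolo \cite{CJS}; see \cite{KS,GR13} for more general equations. For distributional coefficients the products in \eqref{CP} need not be defined. Garetto and Ruzhansky \cite{GR} therefore regularised the problem with a parameter $\eps$, and called the resulting net of solutions a \emph{very weak solution} if it grows at most polynomially in $1/\eps$. Their main theorem asserts that such a solution exists \cite[Theorem 2.6]{GR}. It is accompanied by a consistency result \cite[Theorem 2.7]{GR}.

The proof in \cite{GR} reduces \eqref{CP} to a system, constructs a quasi-symmetriser, and estimates its derivative by a lemma of Kinoshita and Spagnolo \cite{KS}. This gives a loss which is exponential in a power of the frequency. The loss is then absorbed by splitting the frequencies and adapting the regularisation to $s$, separately for three classes of data. Discacciati, Garetto and Loizou \cite{DGL} also use the quasi-symmetriser in their study of lower order terms. For bounded principal coefficients, Garetto \cite{G} instead regularises and separates the roots. Versions with other spatial operators are given in \cite{RT,RY}.

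Our purpose is to show that the two theorems follow from one scalar energy inequality, in which the $b_j$ do not appear.
\begin{itemize}
\item For existence, we use a mollifier with $|\psi'|\le\psi$. The exponential loss in the frequency then never arises, and one regularisation of the coefficients serves for all $s$ and all data. The proof consists of Lemma \ref{lem:energy} and Section \ref{sec:ex}, and needs only Gronwall's lemma and Fourier inversion.
\item For consistency, the mollifier is not at our disposal. Here we estimate the energy by counting intervals of monotonicity.
\end{itemize}

Several ingredients are borrowed. The energy is the perturbed energy of \cite{CJS}. Lemma \ref{lem:rolle} is a weak form of the lemma on $k$-th roots in \cite{CJS} (see also \cite{GG}); we include an elementary proof but claim no novelty for it. Logarithmic scales are standard in Colombeau theory \cite{LO}, and the uniqueness argument is Holmgren's. Kernels which dominate their derivatives are familiar in other subjects, for instance for Fokker--Planck equations \cite{Tr}. We are not aware of their earlier use for very weak solutions of \eqref{CP}.

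\section{Main results}

We write $\jx=(1+|\xi|^2)^{1/2}$. The Gevrey classes of Roumieu and Beurling type on $\R^n$ are denoted by $\gamma^s$ and $\gamma^{(s)}$. A subscript $c$ indicates compact support, and $\Dp$ is the dual of $\gamma^{(s)}_c$. Nets are indexed by $\eps\in(0,1]$. The following notions are those of \cite{GR}.

\begin{definition}\label{def}
\leavevmode
\begin{itemize}
\item[(i)] A net of smooth functions is \emph{$C^\infty$-moderate} if, on each compact set, each derivative is bounded by $C\eps^{-N}$ for some $C,N$.
\item[(ii)] A net $(f_\eps)$ is \emph{$\gamma^s$-moderate} if on each compact set, for some $C,N$ and all $\alpha$,
\[
|\partial^\alpha f_\eps|\le C^{|\alpha|+1}\alpha!^s\,\eps^{-N-|\alpha|}.
\]
\item[(iii)] A net $(u_\eps)$ in $C^\infty([0,T];\gamma^s)$ is \emph{moderate} if on each compact subset of $[0,T]\times\R^n$ there are constants $C$, $C_m$, $N_m$ such that, for all $m$ and $\alpha$,
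\begin{equation}\label{mod}
|\partial_t^m\partial_x^\alpha u_\eps|\le C_mC^{|\alpha|}\alpha!^s\,\eps^{-N_m-|\alpha|}.
\end{equation}
\item[(iv)] A moderate net $(u_\eps)$ is a \emph{very weak solution of order $s$} if it solves \eqref{CP} after the coefficients are replaced by some $C^\infty$-moderate regularisations $a_{j,\eps},b_{j,\eps}$, and the data by some $\gamma^s$-moderate regularisations $g_{0,\eps},g_{1,\eps}$.
\end{itemize}
\end{definition}

As in \cite{GR}, the coefficients are regularised by convolution:
\begin{equation}\label{reg}
a_{j,\eps}=a_j*\psi_\omega,\qquad b_{j,\eps}=b_j*\psi_\omega,\qquad \psi_\omega(t)=\omega^{-1}\psi(t/\omega),
\end{equation}
where $\psi\ge0$, $\int\psi=1$ and $\omega=\omega(\eps)\to0$.

\begin{theorem}\label{thm:ex}
Let $a_j,b_j$ be real distributions supported in $[0,T]$, with $a_j\ge0$, and let $g_0,g_1\in\mathcal E'(\R^n)$. Then \eqref{CP} has a very weak solution of order $s$ for every $s>1$.

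More precisely, take in \eqref{reg}
\begin{equation}\label{choice}
\psi(t)=\frac1{\pi\cosh t},\qquad \omega=\frac1{\log(\e/\eps)}.
\end{equation}
Then every $\gamma^s$-moderate regularisation of the data with supports in a fixed compact set gives a very weak solution of order $s$.
\end{theorem}

The second assertion covers the three cases of \cite{GR} together. Gevrey data (Case 1) may be left unregularised, while smooth data (Case 2) and distributional data (Case 3) may be mollified at the scale $\eps$.

\begin{theorem}\label{thm:con}
Let $k\ge2$ and $1<s<1+k/2$. Let $a_j,b_j\in C^k([0,T])$ be real, with $a_j\ge0$. Suppose that the regularised coefficients are real and satisfy
\begin{equation}\label{H}
\begin{gathered}
a_{j,\eps}\ge0,\qquad \sup_\eps\big(\|a_{j,\eps}\|_{C^k([0,T])}+\|b_{j,\eps}\|_{C([0,T])}\big)<\infty,\\
a_{j,\eps}\to a_j,\quad b_{j,\eps}\to b_j\quad\text{in }L^1(0,T).
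\end{gathered}
\end{equation}
Let $X$ be either $\gamma^s$ or $\Dp$, and let $g_{l,\eps}\to g_l$ in $X$ for $l=0,1$. Then \eqref{CP} has a unique solution $u\in C^2([0,T];X)$, and any very weak solution corresponding to these regularisations converges to $u$ in $C([0,T];X)$.
\end{theorem}

For compactly supported $C^k$ coefficients, the regularisations \eqref{reg} satisfy \eqref{H} for every mollifier and every scale; see also Remark \ref{rem:ends}. Mollifications of data in $\gamma^s_c$ converge in $\gamma^s$, and those of data in $\mathcal E'$ converge in $\Dp$. Thus Theorem \ref{thm:con} gives both parts of \cite[Theorem 2.7]{GR}, including the independence of the limit from the regularisation.

\section{The parameter dependent energy}

The Fourier transform in $x$ turns the regularised equation into
\begin{equation}\label{ode}
v''=\ii Bv'-Av,\qquad A=\sum_j a_{j,\eps}(t)\xi_j^2\ge0,\qquad B=\sum_j b_{j,\eps}(t)\xi_j\in\R,
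\end{equation}
where primes denote derivatives in $t$.

\begin{lemma}\label{lem:energy}
Let $v$ solve \eqref{ode}, let $\mu\ge1$, and put $E=|v'|^2+(A+\mu^2)|v|^2$. Then for all $t,\tau\in[0,T]$,
\[
E(t)\le E(\tau)\exp\Big(\mu T+\int_0^T\frac{|A'|}{A+\mu^2}\Big).
\]
\end{lemma}

\begin{proof}
Since $B$ is real, $\operatorname{Re}(\ii Bv'\overline{v'})=0$. Hence
\[
E'=A'|v|^2+2\mu^2\operatorname{Re}(v\overline{v'}),\qquad\text{so that}\qquad |E'|\le\Big(\frac{|A'|}{A+\mu^2}+\mu\Big)E .
\]
Gronwall's lemma gives the claim.
\end{proof}

\section{Cases 1--3: existence of very weak solutions}\label{sec:ex}

We prove Theorem \ref{thm:ex}. The constants $C,N$ may change from line to line. They do not depend on $\eps,t,\xi$ or on the indices $\alpha,p,m$. The constants $C_m,N_m$ may depend on $m$.

\subsection{Regularisation}
Let $L$ bound the orders of the coefficients and the data. The function $\psi$ in \eqref{choice} is a Schwartz function of integral one, and $\eps\le\omega\le1$. So the $m$-th derivatives of $a_{j,\eps}$ and $b_{j,\eps}$ are bounded by $C_m\eps^{-1-L-m}$, and these nets are $C^\infty$-moderate.

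Since $\psi'=-\psi\tanh t$, we have $\psi\pm\psi'\ge0$. As $a_j\ge0$, it follows that
\[
a_{j,\eps}\pm\omega a_{j,\eps}'=a_j*(\psi\pm\psi')_\omega\ge0 .
\]
Multiplying by $\xi_j^2$ and summing, we obtain the key inequality
\begin{equation}\label{key}
|A'|\le A/\omega .
\end{equation}

Regularisations of the data as in the theorem exist. Indeed, take $\varphi\in\gamma^s_c$ with $\int\varphi=1$, and put $\varphi_\eps(x)=\eps^{-n}\varphi(x/\eps)$. The functions $g_l*\varphi_\eps$ are supported in a fixed compact set, and
\[
|\partial^\alpha(g_l*\varphi_\eps)|\le C\max_{|\beta|\le L}\|\partial^{\alpha+\beta}\varphi_\eps\|_{L^\infty}\le C^{|\alpha|+1}\alpha!^s\eps^{-n-L-|\alpha|}.
\]
Now let $g_{0,\eps},g_{1,\eps}$ be any such regularisations, and put $G_\eps=|\widehat{g_{0,\eps}}|+|\widehat{g_{1,\eps}}|$. From $|\xi^\alpha\widehat{g_{l,\eps}}|\le\|\partial^\alpha g_{l,\eps}\|_{L^1}$ for $|\alpha|\le p$ we get
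\begin{equation}\label{data}
\jx^pG_\eps(\xi)\le C^{p+1}p!^s\eps^{-N-p},\qquad p=0,1,2,\dots
\end{equation}

\subsection{Energy estimate and moderateness}
Let $v$ solve \eqref{ode} with $v(0)=\widehat{g_{0,\eps}}$ and $v'(0)=\ii\,\widehat{g_{1,\eps}}$. Lemma \ref{lem:energy} with $\mu=1$ and \eqref{key} give
\[
E(t)\le \e^{T+T/\omega}E(0)=\e^{2T}\eps^{-T}E(0).
\]
Since $A\le C\eps^{-N}|\xi|^2$, this implies
\begin{equation}\label{basic}
|v|+|v'|\le C\eps^{-N}\jx\, G_\eps .
\end{equation}
The coefficients $B$ and $A$ are polynomials in $\xi$ of degrees one and two with moderate coefficients. Differentiating \eqref{ode}, we therefore obtain by induction on $m$
\[
|\partial_t^mv|\le C_m\eps^{-N_m}\jx^{m+1}G_\eps .
\]

Let $u_\eps$ be the inverse Fourier transform of $v$. By \eqref{data} with $p=|\alpha|+m+n+2$,
\[
|\partial_t^m\partial_x^\alpha u_\eps|\le\int\jx^{|\alpha|}|\partial_t^mv|\,d\xi
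\le C_m\eps^{-N_m}\,C^{p+1}p!^s\eps^{-N-p}\int\jx^{-n-1}d\xi .
\]
The multinomial theorem gives $p!\le(n+1)^p\,\alpha!\,(m+n+2)!$. Hence \eqref{mod} holds on all of $[0,T]\times\R^n$. In particular $u_\eps\in C^\infty([0,T];\gamma^s)$, and by construction it solves the regularised problem. This proves Theorem \ref{thm:ex}. \qed

\begin{remark}
For data mollified at the scale $\eps$, Section 5.2 of the December 2013 version of \cite{GR} requires $\omega^{-1}\le c(\log\eps^{-1})^{r_1}\eps^{r_2}$ with $r_1,r_2>0$. No scale tending to zero satisfies this. The obstacle comes from the exponential loss in $\xi$, which is absent from \eqref{basic}.
\end{remark}

\begin{remark}
The Colombeau algebras used in \cite{GR} are not needed for Theorems \ref{thm:ex} and \ref{thm:con}. Still, the proof gives uniqueness modulo negligible errors supported in a fixed compact set. Here \emph{negligible} means that the bounds of Definition \ref{def} hold with $\eps^q$ in place of $\eps^{-N}$ and $\eps^{-N_m}$, for every $q$, with constants depending on $q$ and $m$. For such data and right-hand side, Duhamel's formula and the estimates above show that the solution is negligible.

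Some condition at infinity is necessary. Take $n=1$, $a_1=0$, $b_1=\delta'_{t_0}$ with $0<t_0<T$, and $\phi\in\gamma^s_c$ with $\phi(0)=1$. The solution $w_\eps=\int_0^t\phi(x+\psi_\omega(\tau-t_0)-\psi_\omega(0))\,d\tau$ has data vanishing on any given compact set for small $\eps$, but $\partial_tw_\eps(t_0,0)=1$.
\end{remark}

\section{Consistency with the classical theory}

We now prove Theorem \ref{thm:con}. In this section the index $\eps=0$ refers to the unregularised coefficients and data.

\subsection{An estimate uniform in $\eps$}

\begin{lemma}\label{lem:rolle}
Let $J$ be a compact interval, $k\ge2$, and $0\le f\in C^k(J)$. For every integer $\mu\ge1$,
\[
\int_J\frac{|f'|}{f+\mu^2}\le k\mu\log\big(1+\sup_J f\big)+\mu^{-k-1}|J|^k\sup_J|f^{(k)}| .
\]
\end{lemma}

\begin{proof}
Divide $J$ into $\mu$ intervals of equal length, and let $I$ be one of them. If $f'$ has at most $k-2$ zeros in $I$, then $I$ consists of fewer than $k$ intervals on which $f$ is monotone. Each of these contributes at most $\log(1+\sup f)$ to the integral.

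Otherwise, by Rolle's theorem, each of $f',\dots,f^{(k-1)}$ has a zero in $I$. Then $|f'|\le|I|^{k-1}\sup|f^{(k)}|$ on $I$, so $I$ contributes at most $\mu^{-2}(|J|/\mu)^k\sup|f^{(k)}|$. Summing over $I$ gives the result.
\end{proof}

Write \eqref{ode} as $V'=P_\eps(t,\xi)V$ for $V=(v,v')$, and let $M_\eps(t,\tau,\xi)$ be the matrix taking $V(\tau)$ to $V(t)$. Thus
\begin{equation}\label{prop}
\partial_tM_\eps=P_\eps(t,\xi)M_\eps,\qquad \partial_\tau M_\eps=-M_\eps P_\eps(\tau,\xi).
\end{equation}
Let $\Lambda\ge1$ bound the $C^k$ norms of the $a_{j,\eps}$, and take $\mu=\lceil\jx^{2/(k+2)}\rceil$. Then $|\partial_t^kA|\le\Lambda\mu^{k+2}$, and Lemma \ref{lem:rolle} gives
\[
\int_0^T\frac{|A'|}{A+\mu^2}\le\mu\big(k\log(1+\Lambda|\xi|^2)+\Lambda T^k\big).
\]
Since $s<1+k/2$, we may fix $\theta$ with $2/(k+2)<\theta<1/s$. The energy $E$ lies between $|V|^2$ and $(\mu^2+\Lambda|\xi|^2)|V|^2$. So Lemma \ref{lem:energy} yields
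\begin{equation}\label{real}
|M_\eps(t,\tau,\xi)|\le\exp\big(C\Lambda\jx^\theta\big),\qquad\xi\in\R^n .
\end{equation}
Moreover, $M_\eps$ is an entire function of the frequency $\zeta\in\C^n$. The vector $((1+|\zeta|)v,v')$ solves a system whose matrix has norm at most $C(1+|\zeta|)$. By Gronwall's lemma and \eqref{prop}, there is therefore an $R$ independent of $\eps$ such that
\begin{equation}\label{cplx}
|M_\eps|+|\partial_tM_\eps|+|\partial_\tau M_\eps|\le C\e^{R|\zeta|},\qquad\zeta\in\C^n .
\end{equation}

\subsection{Passage to the limit}
For $c\in\R$ put $\|h\|_c=\sup_{\xi\in\R^n}\e^{c\jx^{1/s}}|h(\xi)|$. We use two standard facts.
\begin{itemize}
\item The Paley--Wiener theorem \cite[Chapter III, \S4]{SW}: an entire function which is $O(\e^{r|\zeta|})$ and square integrable on $\R^n$ is the Fourier transform of a function supported in $|x|\le r$.
\item The Fourier description of Gevrey spaces \cite{Ko,Ro}, for elements supported in a fixed compact set. Such an $f$ is in $\gamma^{(s)}$ if and only if all the norms $\|\widehat f\|_c$ are finite, and these norms give the topology. Membership of $X$, or convergence of a sequence in $X$, is equivalent to finiteness, or convergence, in one of these norms. Here $c>0$ if $X=\gamma^s$, and $c$ is any real number if $X=\Dp$.
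\end{itemize}

Let $\mathcal M$ be the space of entire functions $h=O(\e^{R|\zeta|})$ with $\|h\|_{-\eta}<\infty$ for all $\eta>0$, equipped with these norms. For $h\in\mathcal M$ we have
\begin{equation}\label{mult}
\|h\widehat f\|_{c-\eta}\le\|h\|_{-\eta}\|\widehat f\|_c .
\end{equation}
By \eqref{mult} and the Paley--Wiener theorem, $h(D)$ acts continuously on $\gamma^{(s)}_c$ and enlarges supports by at most $R$. By transposition it acts on $\Dp$ with the same property. To study $h(D)f$ on a ball, we may thus multiply $f$ by a cut-off function and apply \eqref{mult}. This shows that $h(D)X\subset X$ and that, for sequences,
\begin{equation}\label{cont}
h_\nu\to h\text{ in }\mathcal M,\quad f_\nu\to f\text{ in }X\quad\Longrightarrow\quad h_\nu(D)f_\nu\to h(D)f\text{ in }X .
\end{equation}

By \eqref{prop}--\eqref{cplx} and $\theta<1/s$, the entries of $M_\eps$ are $C^1$ functions of $(t,\tau)$ with values in $\mathcal M$. They also converge in $\mathcal M$ to those of $M_0$, uniformly in $(t,\tau)$. Indeed, for bounded $\xi$ the convergence is uniform by \eqref{H} and Gronwall's lemma, while $\e^{-\eta\jx^{1/s}}|M_\eps|$ is uniformly small for large $\xi$ by \eqref{real}.

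For each $\eps\ge0$, the Cauchy problem for $U=(u,\partial_tu)$ reads
\[
\partial_tU=P_\eps(t,D)U,\qquad U(0)=F_\eps:=(g_{0,\eps},\ii g_{1,\eps}).
\]
By \eqref{prop} and \eqref{cont}, it has the solution
\[
U_\eps(t)=M_\eps(t,0,D)F_\eps
\]
in $C^1([0,T];X^2)$. If $U$ is any solution in this class, then $\tau\mapsto M_\eps(t,\tau,D)U(\tau)$ has zero derivative, so $U(t)=U_\eps(t)$. Hence the first component of $U_0$ is the unique solution $u\in C^2([0,T];X)$ of \eqref{CP}, and a very weak solution must be the first component of $U_\eps$.

Finally, \eqref{cont} gives $U_{\eps_\nu}(t_\nu)\to U_0(t)$ whenever $\eps_\nu\to0$ and $t_\nu\to t$. Since $[0,T]$ is compact and $U_0$ is continuous, $U_\eps\to U_0$ uniformly. This proves Theorem \ref{thm:con}. \qed

\begin{remark}\label{rem:ends}
Suppose that coefficients in $C^k([0,T])$ are extended by zero, possibly with jumps at $0$ and $T$, and that $\psi\in C_c^\infty$ is supported in $[-1,1]$. The $C^k$ bound in \eqref{H} may then fail, but the conclusion holds. Indeed, $|J|^k\sup_J|a_{j,\eps}^{(k)}|$ is uniformly bounded for $J=[0,\omega]$, $[\omega,T-\omega]$ and $[T-\omega,T]$. Applying Lemma \ref{lem:rolle} on each of these intervals gives \eqref{real} again.
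\end{remark}

\begin{remark}
Estimate \eqref{real} also yields very weak solutions for an arbitrary non-negative mollifier $\psi\in C_c^\infty$. Let the coefficients be distributions as in Theorem \ref{thm:ex}. Given $s$, choose $k>2(s-1)$. Leave Gevrey data unregularised, and mollify other data at the scale $\omega$, as is done in \cite{G,DGL}. Then, for some $K$ and $c>0$,
\[
\Lambda\le C\omega^{-K},\qquad |\widehat{g_{l,\eps}}|\le C\jx^K\e^{-2c(\omega\jx)^{1/s}} .
\]
Young's inequality gives $C\Lambda\jx^\theta\le c(\omega\jx)^{1/s}+C'\omega^{-r}$ for some $r\ge1$. Choose $\omega^{-r}=\log(\e/\eps)$, so that $\omega\ge\eps$. Then \eqref{data} and \eqref{basic} hold with $G_\eps$ replaced by $\jx^K\e^{-c(\eps\jx)^{1/s}}$, and the rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CJS} F. Colombini, E. Jannelli and S. Spagnolo, \emph{Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{10} (1983), 291--312.

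\bibitem{DGL} M. Discacciati, C. Garetto and C. Loizou, \emph{Inhomogeneous wave equation with $t$-dependent singular coefficients}, J. Differential Equations \textbf{319} (2022); arXiv:2111.11149.

\bibitem{G} C. Garetto, \emph{On hyperbolic equations and systems with non-regular time dependent coefficients}, J. Differential Equations \textbf{259} (2015); arXiv:1504.03716.

\bibitem{GR13} C. Garetto and M. Ruzhansky, \emph{Weakly hyperbolic equations with non-analytic coefficients and lower order terms}, Math. Ann. \textbf{357} (2013), 401--440.

\bibitem{GR} C. Garetto and M. Ruzhansky, \emph{Hyperbolic second order equations with non-regular time dependent coefficients}, Arch. Ration. Mech. Anal. \textbf{217} (2015), 113--154; arXiv:1312.7704. Our references are to the arXiv version.

\bibitem{GG} M. Ghisi and M. Gobbino, \emph{Higher order Glaeser inequalities and optimal regularity of roots of real functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013); arXiv:1107.2694.

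\bibitem{KS} T. Kinoshita and S. Spagnolo, \emph{Hyperbolic equations with non-analytic coefficients}, Math. Ann. \textbf{336} (2006), 551--569.

\bibitem{Ko} H. Komatsu, \emph{Ultradistributions, I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 25--105.

\bibitem{LO} F. Lafon and M. Oberguggenberger, \emph{Generalized solutions to symmetric hyperbolic systems with discontinuous coefficients: the multidimensional case}, J. Math. Anal. Appl. \textbf{160} (1991), 93--106.

\bibitem{Ro} L. Rodino, \emph{Linear Partial Differential Operators in Gevrey Spaces}, World Scientific, 1993.

\bibitem{RT} M. Ruzhansky and N. Tokmagambetov, \emph{Wave equation for operators with discrete spectrum and irregular propagation speed}, Arch. Ration. Mech. Anal. \textbf{226} (2017); arXiv:1705.01418.

\bibitem{RY} M. Ruzhansky and N. Yessirkegenov, \emph{Very weak solutions to hypoelliptic wave equations}, J. Differential Equations \textbf{268} (2020); arXiv:1810.11864.

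\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Tr} D. Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. \textbf{21} (2016), paper no. 22.

\end{thebibliography}

\end{document}
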